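# A short proof of local well-posedness for compressible capillary-gravity waves with acute contact angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Wang proved local well-posedness for a two-dimensional compressible liquid with surface tension and moving contact points. We give a shorter proof. We approximate the Lagrangian equations by an ordinary differential equation in a Hilbert space that preserves the boundary geometry exactly. One energy identity then gives all the uniform bounds. The proof also removes the sign condition at the contact points and the highest-order compatibility conditions.

## 1. The result

A liquid occupies a bounded plane domain $\Omega_t$. Its boundary is a Jordan curve made of a free arc $\Gamma_t$ and an arc $\Sigma_t$ of a fixed wall $\Gamma_b$. The arcs meet at points $X_i$, $i=l,r$, with angles $\theta_i$. As in [1], the wall is smooth and is straight near these points. Let $e_i$ be its unit tangent at $X_i$ pointing to the dry side. With $\mathbf g=(0,g)$ and $p=\frac12\rho^2-\mathrm B$, the equations are

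$$
\begin{gathered}
D_tv+\nabla\rho+\mathbf g=0,\qquad D_t\rho+\rho\operatorname{div}v=0\quad\text{in }\Omega_t,\\
p=\sigma\kappa\ \text{ on }\Gamma_t,\qquad v\cdot n=0\ \text{ on }\Sigma_t,\qquad \beta\,v\cdot e_i=\sigma(\cos\theta_s-\cos\theta_i)\ \text{ at }X_i .
\end{gathered}\tag{1}
$$

Here $\sigma,\beta>0$, $n$ is the outer normal, and $\Gamma_t$ moves with the fluid. Write $\tau$ for the unit tangent and $\omega=\operatorname{curl}v$. The energy and dissipation of [1] are

$$
\begin{aligned}
\mathcal E={}&\sum_{j\le3}\|D_t^j\rho\|_{L^2}^2+\sum_{j\le2}\|\nabla D_t^j\rho\|_{L^2}^2+\sigma\sum_{j\le1}\|\nabla_\tau D_t^j\nabla_n\rho\|_{L^2(\Gamma_t)}^2+\|\omega\|_{H^2}^2+\|v\|_{H^{3/2}}^2+\|\Gamma_t\|_{H^1}^2,\\
\mathcal F={}&\sum_i\Big[\sin^2\theta_i\Big(|\nabla_\tau\nabla_n\rho|^2+|\nabla_\tau D_t\nabla_n\rho-2(\nabla_\tau v\cdot n)\Delta_{\Gamma_t}\rho|^2\Big)+\frac{(\nabla\rho+\mathbf g)\cdot e_i}{\sin\theta_i}\,\rho\,|D_t^2\rho|^2\Big](X_i).
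\end{aligned}
$$

We assume the following.

- **(H1)** $\Gamma_0\in H^{9/2}$ and $\theta_i(0)\in(0,\pi/2)$.
- **(H2)** $\rho_0\in H^3$, $\rho_0\ge c_0>0$, $v_0\in H^{2+\epsilon}$ for some $\epsilon>0$, and $\mathcal E(0)<\infty$.
- **(H3)** At $t=0$, the three boundary conditions in (1) hold after applying $D_t^j$, for $j=0,1,2$.

Time derivatives at $t=0$ are computed formally from (1). In (H3), $D_t^2v\cdot e_i$ means the end value of $(D_t^2v\cdot n)/\sin\theta_i$ along $\Gamma_0$, the form in which [1] uses this condition. We decrease $\epsilon$, depending on the angles, as specified in Section 3.

Let $M$ bound $\mathcal E(0)$, the norms in (H1) and (H2), and $\|\Gamma_b\|_{H^{9/2}}$. Let it also quantify the geometric assumptions. Thus the chord-arc constant of $\Gamma_0\cup\Gamma_b$ is at most $M$, the wall is straight within distance $1/M$ of $X_i$, and $\theta_i$, $\frac\pi2-\theta_i$ and $|X_l-X_r|$ are at least $1/M$.

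**Theorem.** *Assume (H1)–(H3). There is $T>0$, depending only on $M,\epsilon,c_0,\sigma,\beta,g$, such that (1) has a solution on $[0,T]$ with positive density, acute angles, and*
$$v\in L^\infty H^{2+\epsilon},\qquad \rho\in L^\infty H^3,\qquad \Gamma_t\in L^\infty H^{9/2}.$$
*It is unique among solutions with $v\in L^\infty H^{2+}$, $\rho\in L^\infty H^3$ and $\Gamma_t\in L^\infty H^4$. It satisfies*
$$
\sup_{[0,T]}\mathcal E+\int_0^T|\mathcal F|\,dt\le \max(1,\|\rho_0\|_{L^\infty})\Big(\max(1,c_0^{-1})+\frac{2\beta}{\sigma^2}\Big)\mathcal E(0)+1 .\tag{2}
$$
*The right side is at most $P(\mathcal E(0))$ for a quadratic polynomial $P$. Its coefficients depend only on $\sigma,\beta,g,c_0$, the curvature of the wall, the length of $\Gamma_0$ and the Lipschitz character of $\Omega_0$.*

### Previous results and what is new

Ming and Wang treated incompressible irrotational flow, first for small angles [2] and then for acute angles [3]. Compressible liquids with surface tension and no contact points were treated in [4, 5], and fixed domains with corners in [6].

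For (1), the only proof I know is that of Huang, Li and Wang [1]. They also assume (H3) for $j=3$ and the sign condition $(\nabla\rho_0+\mathbf g)\cdot e_i>0$ at $X_i$. They obtain existence, uniqueness and
$$\sup\mathcal E+\int_0^T\mathcal F\le P(\mathcal E(0))+\int_0^TP(\mathcal E).$$
Our theorem contains this result. The dependence of constants on $c_0$ and on the nondegeneracy of the domain is implicit in their statement, and explicit here.

The proof in [1] uses two levels of Eulerian energy estimates and a third-order curvature equation with six families of remainders. It then needs a Galerkin construction, an iteration on varying domains, a contraction estimate and a reconstruction of the Euler equations. We replace these steps by one elliptic operator, the Picard–Lindelöf theorem and one energy identity. Uniqueness takes a short separate estimate. We use no result of [1–3]. The only input from corner theory is the classical shift theorem for the Laplacian on a triangle.

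Several ideas have antecedents. Combining time derivatives with elliptic estimates is standard [4, 7], and [1, 3] use it at contact points. The Cauchy invariant is used in [5]. Adding a curl term to gain coercivity comes from work on Galbrun's equation [8]. Our relaxation of the inertia, which attaches each particle to its mass by a stiff spring, is related to [9, 10].

## 2. Lagrangian form

Write $\Omega,\Gamma,\Sigma$ for the initial sets, and call $\Gamma,\Sigma$ the *sides*. Let $\alpha$ be counterclockwise arclength on $\partial\Omega$, let $\nu$ be the outer normal, and put $(x,y)^\perp=(-y,x)$. The norm of $H^s(\Omega)$ is $\|\cdot\|_s$. **A subscript $j\ge1$ means $\partial_t^j$.** A subscript $0$ denotes an initial value. Constants $C$ depend only on $M,\epsilon,c_0,\sigma,\beta,g$.

We use the following standard facts. The space $H^{1+\epsilon}(\Omega)$ is an algebra on which smooth functions act smoothly, and it multiplies $H^s$ for $0\le s\le1+\epsilon$. The analogous facts hold for $H^{1/2+\epsilon}$ on a side. Diffeomorphisms of class $H^{2+\epsilon}$ preserve $H^s$ for $0\le s\le2+\epsilon$.

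Let $\eta$ be the flow map, and put
$$F=\nabla\eta,\qquad J=\det F,\qquad \rho=\rho_0/J,\qquad S(F)=-p\operatorname{cof}F .$$
Then $\operatorname{div}S=-\rho_0F^{-T}\nabla\rho$. Define
$$\operatorname{div}_\eta\xi=\operatorname{cof}F:\nabla\xi,\qquad \operatorname{curl}_\eta\xi=\partial_x\xi\cdot\partial_y\eta-\partial_y\xi\cdot\partial_x\eta=:K:\nabla\xi .$$
For a scalar $f$ we have $\operatorname{div}(fK)=F\nabla^\perp f$. Since $S=\partial_F(\rho_0^2/(2J)+\mathrm BJ)$, the tensor $\mathbb A=S'(F)+K\otimes K$ is symmetric. Explicitly,
$$\mathbb A\nabla\xi:\nabla\xi=\rho_0^2J^{-3}(\operatorname{div}_\eta\xi)^2+(\operatorname{curl}_\eta\xi)^2-2p\det\nabla\xi .\tag{3}$$

Fix $\phi\in C_c^\infty(\mathbb R^2)$, affine near the corners, such that $\phi=0$ and $\nabla\phi=n$ on the wall near $\Sigma$. By the trace theorem we may take $\|\phi\|_{H^5}\le C$. On $\Sigma$ put $n=\nabla\phi(\eta)$. On $\Gamma$ introduce an angle $\vartheta$ as a separate unknown, and put $n=(\cos\vartheta,-\sin\vartheta)$. On both sides let $\tau=n^\perp$, $\ell=|\eta_\alpha|$ and $\mu=\ell p$. At the ends of $\Gamma$,
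$$\cos\theta_l=\tau\cdot e_l,\qquad \cos\theta_r=-\tau\cdot e_r,\qquad \sin\theta_i=n\cdot e_i .$$

For $U=(\eta,\vartheta)$, system (1) becomes
$$\rho_0(\eta_2+\mathbf g)=\operatorname{div}S,\qquad G(U)=0,\qquad \eta_1\cdot e_i=Y_i(\vartheta)\ \text{ at }X_i,\tag{4}$$
where
$$G(U)=\big(\phi(\eta)|_\Sigma,\ \eta_\alpha\cdot n|_\Gamma,\ (\sigma\vartheta_\alpha+\mu)|_\Gamma\big),\qquad Y_i=\tfrac\sigma\beta(\cos\theta_s-\cos\theta_i).$$
When $G(U)=0$ we have $\eta_\alpha=\ell\tau$ and
$$S\nu=-\mu n\ \text{ on both sides},\qquad S\nu=\sigma\tau_\alpha\ \text{ on }\Gamma.\tag{5}$$

For $s\in\{0,\epsilon\}$ put $\mathcal X^s=H^{2+s}(\Omega)^2\times H^{3/2+s}(\Gamma)$. We work in a ball $\|U-U_0\|_{\mathcal X^\epsilon}<r$, with $r=1/C$ small. In this ball $\eta$ is a diffeomorphism, $\rho\ge c_0/2$, and the angles are acute.

Extend $\vartheta$ to $\Omega$ by a fixed linear operator that gains half a derivative. The two normals then extend to fields $n^\Gamma$ and $n^\Sigma=\nabla\phi(\eta)$ on $\Omega$. There are vector fields $Z^\Gamma,Z^\Sigma$, smooth functions of position and of $n^\Gamma,n^\Sigma$, such that
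$$Z^j\cdot n^k=\delta_{jk}\quad\text{on side }k.\tag{6}$$
Near a corner take the dual basis. Along the rest of side $k$ take $Z^j=\delta_{jk}n^k/|n^k|^2$, and patch with a partition of unity.

## 3. Estimates at a fixed time

We quote the following result [11, 12].

**Shift theorem.** *On a convex polygon with largest angle $\theta$, let $f\in H^s$ with $0\le s<\pi/\theta-1$. The variational solution of $\Delta\psi=f$ with zero Dirichlet data satisfies $\|\nabla\psi\|_{s+1}\le C\|f\|_s$. The same holds with zero Neumann data if $\int f=0$.*

An isosceles triangle with apex angle $\theta_i(0)$ is acute. Choose $\epsilon\le\frac14$ so small that $s=1+\epsilon$ is allowed on both of these triangles.

**Lemma 1.** *Let $s\in\{0,1,1+\epsilon\}$ and $f,f'\in H^s(\Omega)$. Let $k$ be in $H^{s+1/2}$ on each side, with $\int_\Omega f=\int_{\partial\Omega}k$. There is exactly one $\xi\in L^2$ with $\operatorname{div}\xi=f$, $\operatorname{curl}\xi=f'$, and $\xi\cdot\nu=k$ on each open side. Its $H^{s+1}$ norm is at most $C$ times the norm of the data.*

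*Proof.* No nonzero element of $H^{-1/2}(\partial\Omega)$ is supported at the corners, so the open sides determine the normal trace. Using (6) at $U_0$, we subtract an $H^{s+1}$ field and reduce to $k=0$. Then $\xi=\nabla\psi+\nabla^\perp\psi'$ is a solution, where $\psi$ and $\psi'$ solve the Neumann and Dirichlet problems. It is unique because curl-free fields are gradients. On our two triangles, the same argument and the shift theorem prove the whole lemma.

In $\Omega$, regularity away from the corners is classical. Near a corner, choose coordinates in which the wall is $y=0$ and $\Gamma$ is $x=\chi(y)$. The $C^{3,1/2}$ shear $(x-\chi(y)+\chi'(0)y,\,y)$ straightens the corner. Transform $\xi$ as a one-form. The operator becomes $(\operatorname{div}A\xi,\operatorname{curl}\xi,A\xi\cdot\nu)$, with $A\in C^{2,1/2}$ and $A(0)=I$.

After a dilation, $A-I$ is as small as we like in $C^{2,1/2}$ on the triangle. A Neumann series solves the perturbed problem in $H^{s+1}$, and uniqueness in $L^2$ holds as before. Apply this to a cutoff of $\xi$, successively for $s=0,1,1+\epsilon$. ∎

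Let $n$ be a unit field that is $C^1$-close to $\nu$ on each side, and let $\tau=n^\perp$. Let $V$ be the space with norm
$$\|\xi\|_V^2=\|\xi\|_1^2+\|\xi\cdot n\|_{H^1(\Gamma)}^2+\|\xi\cdot n\|_{H^1(\Sigma)}^2 .$$
For $\xi\in V$, the expression $\xi_\alpha\cdot n$ means $(\xi\cdot n)_\alpha-\xi\cdot n_\alpha$.

**Lemma 2.** *If $\|n-\nu\|_{C^1}$ and $\|\mathbb B-\mathbb A_0\|_{L^\infty}$ are small, then for $\xi\in V$,*
$$\|\xi\|_V\le C\big(\|\operatorname{div}\xi\|_0+\|\operatorname{curl}\xi\|_0+\|\xi_\alpha\cdot n\|_{L^2(\partial\Omega)}+\|\xi\|_0\big),\tag{7}$$
$$C^{-1}\|\xi\|_V^2\le\int_\Omega\mathbb B\nabla\xi:\nabla\xi+\frac\sigma2\int_{\partial\Omega}(\xi_\alpha\cdot n)^2+C\|\xi\|_0^2 .\tag{8}$$

*Proof.* Lemma 1 with $s=0$ gives (7), because $\xi\cdot(n-\nu)$ is absorbed and $\|\xi\|_{L^2(\partial\Omega)}^2\le C\|\xi\|_0\|\xi\|_1$.

For $\xi\in H^2$ we have $(\operatorname{cof}\nabla\xi)\nu=(\xi_\alpha\cdot\tau)n-(\xi_\alpha\cdot n)\tau$. Integrate by parts in $\Omega$ and then along each side:
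$$
\begin{aligned}
2\int_\Omega p_0\det\nabla\xi={}&-\int_\Omega\xi\cdot(\operatorname{cof}\nabla\xi)\nabla p_0+\sum_{\rm sides}\big[p_0(\xi\cdot n)(\xi\cdot\tau)\big]_{\rm ends}\\
&-\int_{\partial\Omega}\Big(2p_0(\xi\cdot\tau)(\xi_\alpha\cdot n)+\xi\cdot(p_0\,n\otimes\tau)_\alpha\,\xi\Big).
\end{aligned}\tag{9}
$$
The two normal components determine $\xi(X_i)$, so $|\xi(X_i)|^2\le C\|\xi\|_{L^2(\partial\Omega)}\|\xi\|_V$. Hence (9) is bounded by $C\|\xi\|_0^{1/2}\|\xi\|_V^{3/2}$. Now (3) and (7) give (8).

To extend (8) to $V$, first let $n=\nu$. Then $H^2$ is dense in $V$, as one sees by smoothing the data in Lemma 1. In general, multiply by a $C^1$ matrix field close to $I$, built from (6), that turns $\xi\cdot n$ into $\xi\cdot\nu$. The resulting errors are absorbed. ∎

For $U$ in our ball define
$$\mathcal L(U)(\xi,\lambda)=\big(\operatorname{div}(\mathbb A\nabla\xi),\ \operatorname{curl}_\eta\xi|_{\partial\Omega},\ G'(U)(\xi,\lambda),\ (\xi(X_i)\cdot e_i)_i\big).$$
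Here
$$G'(U)(\xi,\lambda)=\big(\xi\cdot n|_\Sigma,\ \ \xi_\alpha\cdot n-\lambda\,\eta_\alpha\cdot\tau,\ \ \sigma\lambda_\alpha+\partial_F\mu:\nabla\xi\big).$$
For $s\in\{0,\epsilon\}$, the product rules show that $\mathcal L(U)$ maps $\mathcal X^s$ to
$$\mathcal Y^s=H^s(\Omega)^2\times H^{1/2+s}(\partial\Omega)\times H^{3/2+s}(\Sigma)\times H^{1/2+s}(\Gamma)^2\times\mathbb R^2 .$$
It depends smoothly on $U\in\mathcal X^\epsilon$, with $\|\mathcal L'(U)\|\le C$. The second factor of $\mathcal Y^s$ is the trace space of $H^{1+s}(\Omega)$ on the whole boundary.

**Lemma 3.** *For small $r$ and $s\in\{0,\epsilon\}$, the operator $\mathcal L(U)$ is Fredholm of index zero, and*
$$\|(\xi,\lambda)\|_{\mathcal X^s}\le C\big(\|\mathcal L(U)(\xi,\lambda)\|_{\mathcal Y^s}+\|\xi\|_0\big).\tag{10}$$
*If $G(U)=0$ and $\mathcal L(U)(\xi,\lambda)=(f,0,0,0)$, then*
$$\int_\Omega f\cdot\xi\le C\|\xi\|_0^2 .\tag{11}$$

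*Proof.* Up to terms that are bounded on $H^{3/2}(\Omega)^2\times H^1(\Gamma)$, and hence compact, $\mathcal L(U_0)$ has the components
$$
\begin{gathered}
\nabla(\rho_0^2\operatorname{div}\xi)+\nabla^\perp\operatorname{curl}\xi,\qquad \operatorname{curl}\xi|_{\partial\Omega},\qquad \xi\cdot\nu|_\Sigma,\qquad(\xi\cdot\nu)_\alpha|_\Gamma,\\
\sigma\lambda_\alpha+\partial_F\mu:\nabla\xi,\qquad\int_\Gamma\xi\cdot\nu,\qquad\int_\Gamma\lambda .
\end{gathered}
$$
We claim that this map is an isomorphism. The orthogonal decomposition $f=\nabla\psi+\nabla^\perp\psi'$, with $\psi'\in H^1_0$, is bounded on $H^1$ by Lemma 1. By interpolation it is bounded on $H^s$. So the first two components determine $\operatorname{curl}\xi\in H^{1+s}$, and they determine $\rho_0^2\operatorname{div}\xi\in H^{1+s}$ up to a constant. The normal trace of $\xi$ is prescribed, and the divergence theorem fixes that constant. Lemma 1 gives $\xi$, and integration along $\Gamma$ gives $\lambda$.

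Thus, for small $r$, $\mathcal L(U)$ is an isomorphism plus a compact operator. This gives (10) with $\|\xi\|_{3/2}+\|\lambda\|_{H^1}$ as the last term. The second component of $G'$ bounds $\|\lambda\|_{L^2}$ by $\|\xi\|_{7/4}$ and the data. Interpolation then gives (10).

For (11), linearize $S\nu=p\,\eta_\alpha^\perp$. Since $\operatorname{curl}_\eta\xi=0$ on $\partial\Omega$,
$$(\mathbb A\nabla\xi)\nu=-(\partial_F\mu:\nabla\xi)\,n+p\,(\xi_\alpha\cdot n)\,\tau .$$
On $\Gamma$ this equals $\sigma(\lambda n)_\alpha$, with $\lambda=\xi_\alpha\cdot n/\ell$. Also $\xi(X_i)=0$, and $\xi\cdot n=0$ on $\Sigma$. Therefore
$$-\int_\Omega f\cdot\xi=\int_\Omega\mathbb A\nabla\xi:\nabla\xi+\sigma\int_\Gamma\frac{(\xi_\alpha\cdot n)^2}{\ell}-\int_\Sigma p\,(\xi_\alpha\cdot n)(\xi\cdot\tau).$$
On $\Sigma$ we have $\xi_\alpha\cdot n=-\xi\cdot n_\alpha$, so (8) applies. ∎

## 4. An approximating ordinary differential equation

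### The data

Hats denote formal time derivatives at $t=0$. Thus $\hat\eta_1=v_0$, $\hat\eta_2=-\nabla\rho_0-\mathbf g$, and $\rho_0\hat\eta_{j+2}=\operatorname{div}\hat S_j$ for $j=1,2$. The $\hat\vartheta_j$ are found by differentiating $\eta_\alpha\cdot n=0$. By (H3), $\sigma\partial_\alpha\hat\vartheta_j=-\hat\mu_j$ for $j=1,2$. Hence $\hat U_1\in\mathcal X^\epsilon$ and $\hat U_2\in\mathcal X^0$.

We next check that $\hat\eta_3=-\nabla\hat\rho_1+(\nabla v_0)^T\nabla\rho_0$ belongs to $V$. Its curl is in $L^2$ by this formula. Its divergence is in $L^2$ because $\hat\rho_3\in L^2$. On $\Gamma$ we have
$$D_t\nabla_n\rho=-\eta_3\cdot n+\vartheta_1(\eta_2+\mathbf g)\cdot\tau,\tag{12}$$
so $\mathcal E(0)<\infty$ gives $\hat\eta_3\cdot\nu\in H^1(\Gamma)$. On $\Sigma$, the relation $\partial_t^3\phi(\eta)=0$ reads
$$\eta_3\cdot n=-3n_1\cdot\eta_2-\nabla^3\phi(\eta)[\eta_1,\eta_1,\eta_1].\tag{13}$$
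It holds at $t=0$ by (H3), so $\hat\eta_3\cdot\nu\in H^1(\Sigma)$. Lemma 1 now gives $\hat\eta_3\in V$. Finally $\hat\eta_4\in L^2$. All these norms are at most $C$.

### The system

For a solution of (4), the quantity $\zeta=\operatorname{curl}_\eta\eta_1-\omega_0$ vanishes, since $\zeta_1=\operatorname{curl}_\eta\eta_2=0$. We differentiate the momentum equation once, add $\zeta K$ to the stress rate, and relax the inertia. For $\delta>0$ the system is
$$
\begin{gathered}
\eta_1=u+\delta^2u_2,\qquad \rho_0u_2=\operatorname{div}\Pi,\qquad \Pi:=S_1+\zeta K=\mathbb AF_1-\omega_0K,\\
\zeta|_{\partial\Omega}=0,\qquad G(U)=0,\qquad \eta_1\cdot e_i=Y_i(\vartheta)+\gamma_it^2\ \text{ at }X_i,\\
U(0)=U_0,\qquad u(0)=\hat\eta_1-\delta^2\hat\eta_3,\qquad u_1(0)=\hat\eta_2 .
\end{gathered}\tag{14}
$$
The constants $\gamma_i$ are chosen in Lemma 4. Since $G(U_0)=0$, system (14) is equivalent to
$$\mathcal L(U)U_1=\big(\rho_0u_2+F\nabla^\perp\omega_0,\ \omega_0,\ 0,\ (Y_i+\gamma_it^2)_i\big),\qquad u_2=\delta^{-2}(\eta_1-u).\tag{15}$$

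Move $\delta^{-2}\rho_0\eta_1$ to the left. For small $\delta$, (11) shows that the resulting operator is injective wherever $G(U)=0$. It has index zero, so it is invertible there and nearby. Hence (15) is a smooth ordinary differential equation for $(U,u,u_1)\in\mathcal X^\epsilon\times H^1\times H^1$.

It has a local solution that is $C^\infty$ in time, which justifies the differentiations below. The solution continues as long as $\|U_1\|_{\mathcal X^\epsilon}$ stays bounded and $\|U-U_0\|_{\mathcal X^\epsilon}\le r/2$. Indeed $(U,u,u_1)$ then has a limit at the final time, and $G=0$ at that limit.

### The twice-differentiated equation

On $\Gamma$ put $b=\vartheta_1$, $d=\vartheta_3-b^3$ and $h=3bb_1$. From $\eta_\alpha=\ell\tau$ we get
$$
\begin{gathered}
\tau_1=bn,\qquad \tau_2=b_1n-b^2\tau,\qquad\tau_3=dn-h\tau,\\
\eta_{3,\alpha}\cdot n=\ell d+3\ell_2b+3\ell_1b_1,\qquad \eta_{3,\alpha}\cdot\tau=\ell_3-3\ell_1b^2-\ell h .
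\end{gathered}\tag{16}
$$
On $\Sigma$, with $H=\nabla^2\phi(\eta)$,
$$(\mu n)_3=\mu_3n+\mu H\eta_3+k,\qquad k:=3\mu_2n_1+3\mu_1n_2+\mu(n_3-H\eta_3).$$
In $\Omega$ we have $\Pi_2=\mathbb AF_3+R$, where $R$ is affine in $F_2$ with coefficients smooth in $\rho_0,\omega_0,F,F_1$. Note that $h$, $k$ and $R$ involve only $U,U_1,U_2$.

By (5) and $\zeta|_{\partial\Omega}=0$, every $\Xi\in H^1$ satisfies
$$\int_\Omega\rho_0u_4\cdot\Xi+\int_\Omega(\mathbb AF_3+R):\nabla\Xi-\sigma\int_\Gamma\tau_{3,\alpha}\cdot\Xi+\int_\Sigma(\mu n)_3\cdot\Xi=0 .\tag{17}$$

**Lemma 4.** *One can choose $\gamma_i\to0$ so that the following hold at $t=0$. First, $U_1=\hat U_1$ and $u_2=\hat\eta_3$. Second, as $\delta\to0$,*
$$U_2\to\hat U_2\ \text{in }\mathcal X^0,\qquad \eta_3\to\hat\eta_3\ \text{in }V,\qquad u_3\to\hat\eta_4\ \text{ and }\ \delta u_4\to0\ \text{in }L^2 .$$

*Proof.* Everything is evaluated at $t=0$. By (H3), $(U_1,u_2)=(\hat U_1,\hat\eta_3)$ solves (15). This proves the first claim.

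Differentiate (15) and use (H3) again:
$$\mathcal L(U_0)(U_2-\hat U_2)=(\rho_0(u_3-\hat\eta_4),0,0,0),\qquad \eta_2-\hat\eta_2=\delta^2u_3 .$$
By (11), $\int\rho_0(u_3-\hat\eta_4)\cdot u_3\le C\delta^2\|u_3\|_0^2$, so $u_3$ is bounded in $L^2$. By (10), $\eta_2-\hat\eta_2\rightharpoonup0$ in $H^2$, and hence $u_3\rightharpoonup\hat\eta_4$. The same inequality makes this convergence strong. Then (10) gives $U_2\to\hat U_2$.

So far nothing depends on $\gamma_i$. Choose $2\gamma_i=Y_i'(\vartheta_0)(\hat\vartheta_2-\vartheta_2)$ at $X_i$. Then (H3) gives $(\eta_3-\hat\eta_3)\cdot\nu=0$ at the ends of $\Gamma$. Put
$$z=\eta_3-\hat\eta_3+3\big(n^\Sigma_1\cdot(\eta_2-\hat\eta_2)\big)Z^\Sigma .$$
The added term tends to $0$ in $H^2$, and $\|z-\delta^2u_4\|_0\le C\delta^2$. Moreover $z\cdot\nu\in H^1_0(\Gamma)$, and $z\cdot\nu=0$ on $\Sigma$ by (13).

Take $\Xi=z$ in (17). The boundary terms are
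$$\sigma\int_\Gamma\big(d\,z_\alpha\cdot\nu+(h\tau)_\alpha\cdot z\big)+\int_\Sigma(\mu H\eta_3+k)\cdot z .$$
Since $U_2$ converges, $R$, $k$, $(h\tau)_\alpha$ and $d-z_\alpha\cdot\nu$ converge in $L^2$, and $\eta_3-z$ converges in $H^1$. So (8) gives
$$\|\delta u_4\|_0^2+\|z\|_V^2\le C|\langle f^\delta,z\rangle|+C\delta^2,$$
where $f^\delta$ converges in $V'$. Thus $\delta u_4$ is bounded in $L^2$ and $z$ is bounded in $V$. It follows that $z\to0$ in $L^2$, and so $z\rightharpoonup0$ in $V$. The right side therefore tends to zero. ∎

## 5. The energy estimate

Put
$$N=\|U_1\|_{\mathcal X^\epsilon}+\|U_2\|_{\mathcal X^0}+\|\eta_3\|_V+\|u_3\|_0+\delta\|u_4\|_0,$$
$$E=\int_\Omega\Big(\rho_0|u_3|^2+\rho_0\delta^2|u_4|^2+\rho_0^2J^{-3}(\operatorname{div}_\eta\eta_3)^2+(\operatorname{curl}_\eta\eta_3)^2\Big)+\sigma\int_\Gamma\ell d^2 .$$
By Lemma 4, $N(0)+E(0)\le C$ for small $\delta$.

Suppose that $N\le\Lambda$ on $[0,T]$, with $T\le1$ and $\Lambda T\le r/2$. Write $O(1)$ for a bound $C(\Lambda)$. Write $o(1)$ for a bound $C(\Lambda)(T+\delta)^a$, where $a>0$ depends only on $\epsilon$.

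**Proposition 5.** *On $[0,T]$ we have $N\le C+o(1)$, with $C$ independent of $\Lambda$, and*
$$E(t)+\beta\sum_i\int_0^t|\eta_4(X_i)|^2\le E(0)+o(1).\tag{18}$$

*Proof.* **Step 1: lower-order terms.** We have $u_2+\delta^2u_4=\eta_3$, with $\|u_2(0)\|_1+\delta^2\|u_3(0)\|_1\le C$. Duhamel's formula for this oscillator gives $\delta\|u_2\|_1=O(1)$. Since $\|u_2-\eta_3\|_0\le\delta\Lambda$, interpolation gives $\|u_2\|_{1/2}=O(1)$. As $u_2$ is Lipschitz in time in $L^2$,
$$\|u_2-\hat\eta_3\|_\epsilon+\|\eta_3-\hat\eta_3\|_0=o(1).\tag{19}$$

The following terms apply to a time-dependent function $f$ on $\Omega$ or on a side.

| $f$ is called | if $f=O(1)$ in | and $f(t)-f(0)=o(1)$ in |
|---|---|---|
| a *coefficient* | $H^{1+\epsilon}$ (on a side, $H^{1/2+\epsilon}$) | $L^\infty$ |
| *strong* | $H^{1/4}$ | $L^2$ |
| *weak* | $L^2$ | $H^{-1/4}=(H^{1/4})'$ |

Multiplication by a coefficient preserves each class, and strong functions are weak. Call a function of $t$ alone *steady* if it is $O(1)$ and varies by $o(1)$. **The integral of a weak function times a strong function is steady.**

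Interpolation, (16), (19) and the bound on $N$ give the following.

- Smooth functions of $\rho_0,\omega_0,F,F_1,\eta_1,\eta_2,\vartheta,b,b_1,\vartheta_\alpha,b_\alpha$ and $\nabla^j\phi(\eta)$, $j\le3$, are coefficients.
- The functions $u_2$ and $b_{1,\alpha}$ are strong. So are $\eta_3$, $F_2$, $\nabla^4\phi(\eta)$ and their traces.
- The functions $F_3$, $\eta_{3,\alpha}\cdot n$, $d$ and $u_3$ are weak. For $u_3$, use that $\rho_0u_4=\operatorname{div}\Pi_2$ is $O(1)$ in $H^{-1}$.
- The values $\eta_3(X_i)$ are steady, since $\eta_3\cdot n$ is strong and is $O(1)$ in $H^1$ on each side.

Write $\simeq$ for equality up to $O(1)$ plus the time derivative of a steady function.

**Step 2: the test function.** In $\Omega$ define $q$ by
$$\partial_t^4\phi(\eta)=n^\Sigma\cdot\eta_4+4n^\Sigma_1\cdot\eta_3+q .$$
Explicitly,
$$q=3\nabla^2\phi[\eta_2,\eta_2]+6\nabla^3\phi[\eta_1,\eta_1,\eta_2]+\nabla^4\phi[\eta_1,\eta_1,\eta_1,\eta_1],$$
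so $\|q\|_1+\|q_1\|_0=O(1)$. We use (17) with
$$\Xi=\eta_4+\varphi,\qquad \varphi=Q\eta_3+qZ^\Sigma,\qquad Q\xi=7\sum_j(n^j_1\cdot\xi)Z^j .$$
The factor $7$ will cancel the one uncontrolled term on each side. The quantities $\|\varphi\|_1$, $|\varphi(X_i)|$ and $\|Q_1\|_{L^\infty}$ are $O(1)$. By (6),
$$\varphi\cdot n=-7b\,\tau\cdot\eta_3\ \text{ on }\Gamma,\qquad \Xi\cdot n=3n_1\cdot\eta_3\ \text{ on }\Sigma .\tag{20}$$

**Step 3: the four terms of (17).**

*Inertia.* We have $\eta_4=u_3+\delta^2u_5$ and $\varphi=\psi+\delta^2Qu_4$, where $\psi=Qu_2+qZ^\Sigma$. The function $\psi$ is strong and $\|\psi_1\|_0=O(1)$. Since $u_4\cdot\psi=\partial_t(u_3\cdot\psi)-u_3\cdot\psi_1$,
$$\int_\Omega\rho_0u_4\cdot\Xi\simeq\frac12\frac{d}{dt}\int_\Omega\rho_0\big(|u_3|^2+\delta^2|u_4|^2\big).$$

*Stress.* The function $R$ is strong, and $\|R_1\|_0+\|\mathbb A_1\|_{L^\infty}=O(1)$. By the symmetry of $\mathbb A$,
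$$\int_\Omega(\mathbb AF_3+R):\nabla\Xi\simeq\frac12\frac d{dt}\int_\Omega\mathbb AF_3:F_3 .$$
The determinant term in (3) is steady, by (9) with $\xi=\eta_3$ and $\|p-p_0\|_{L^\infty}=o(1)$.

*Free surface.* The wall is straight near $X_i$, so by (20) the vector $\Xi(X_i)$ is parallel to $e_i$. The contact law gives $\beta\eta_4\cdot e_i=-\sigma\partial_t^3\cos\theta_i$. Hence
$$-\sigma\int_\Gamma\tau_{3,\alpha}\cdot\Xi=\sigma\int_\Gamma\tau_3\cdot\Xi_\alpha+\beta\sum_i\big(\eta_4\cdot(\eta_4+\varphi)\big)(X_i).$$
The last term is at least $\frac\beta2\sum_i|\eta_4(X_i)|^2-O(1)$.

Expand $\eta_{4,\alpha}=\partial_t^4(\ell\tau)$, and use $h_1=3bd+3|\tau_2|^2$. This gives the exact identity
$$\tau_3\cdot\eta_{4,\alpha}=\partial_t\big(\tfrac12\ell|\tau_3|^2-h\ell_3\big)+7bd\,\ell_3+3|\tau_2|^2\ell_3+6\ell_2\,\tau_2\cdot\tau_3+\tfrac72\ell_1|\tau_3|^2 .$$
By (16), $\ell_3$ is $\tau\cdot\eta_{3,\alpha}$ plus a coefficient. Integrating by parts along $\Gamma$ therefore shows that $\int h\ell_3$ is steady. It also shows that $\int|\tau_2|^2\ell_3$ and $\int h\,\tau\cdot\varphi_\alpha$ are $O(1)$. The only uncontrolled term is $7bd\,\ell_3$. By (20),
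$$\int_\Gamma\tau_3\cdot\varphi_\alpha=\int_\Gamma d\,(\varphi\cdot n)_\alpha+O(1)=-7\int_\Gamma bd\,\ell_3+O(1).$$
So that term cancels. Since $|\tau_3|^2=d^2+h^2$,
$$\int_\Gamma\tau_3\cdot\Xi_\alpha\simeq\frac12\frac d{dt}\int_\Gamma\ell d^2 .$$

*Wall.* By (20),
$$
\begin{aligned}
(\mu n)_3\cdot\Xi={}&\partial_t\big(\tfrac12\mu H\eta_3\cdot\eta_3+k\cdot\eta_3\big)-(k_1-3\mu_3n_1)\cdot\eta_3\\
&-\tfrac12(\mu H)_1\eta_3\cdot\eta_3+(\mu H\eta_3+k)\cdot\varphi .
\end{aligned}
$$
The uncontrolled quantity $\mu_3$ cancels in $k_1-3\mu_3n_1$. What remains is bounded in $L^2(\Sigma)$, so $\int_\Sigma(\mu n)_3\cdot\Xi\simeq0$.

This bound uses only $\|\phi\|_{H^5}$. Indeed, the one term with five derivatives of $\phi$ contains
$$\partial_t\nabla^4\phi(\eta)=\ell^{-1}(\eta_1\cdot\tau)\,\partial_\alpha\nabla^4\phi(\eta).$$
The function $\nabla^4\phi(\eta)$ is $O(1)$ in $H^{1/2}(\Sigma)$ and vanishes near the ends. Its derivative is paired with a function that is $O(1)$ in $H^{1/2}(\Sigma)$.

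Adding the four terms and integrating in time gives (18).

**Step 4: the bound on $N$.** By (18), $E\le C+o(1)$. The $L^2$ norms of $\eta_1,\eta_2,\eta_3$ are also at most $C+o(1)$. We now bound the remaining parts of $N$ by $C+o(1)$, in order.

1. Apply (10) with $s=\epsilon$ to (15), and use (19). This bounds $U_1$ in $\mathcal X^\epsilon$.
2. Apply (10) with $s=0$ to the time derivative of (15). The source involves only $u_3$ and $U_1$, and $\|(\mathcal L'(U)U_1)U_1\|_{\mathcal Y^0}\le C\|U_1\|_{\mathcal X^\epsilon}^2$. This bounds $U_2$ in $\mathcal X^0$.
3. Now (13), (16) and the bound on $E$ control $\eta_{3,\alpha}\cdot n$ in $L^2(\partial\Omega)$. Since $F$ is close to $I$, (7) bounds $\eta_3$ in $V$. ∎

## 6. Existence

Fix $\Lambda>C+2$, with $C$ as in Proposition 5. Then choose $T$ and $\delta$ so small that $\Lambda T\le r/2$ and the error $o(1)$ is below $1$. By continuity, the solution of (14) exists on $[0,T]$ with $N\le\Lambda$.

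Let $\delta\to0$ along a subsequence. By Arzelà–Ascoli, $U$ converges in $C^1([0,T];\mathcal X^0)$, and $F,F_1$ converge uniformly. By Step 1, $\eta_3$, $u_3$ and $d$ converge weakly at each time, in $H^1$, $L^2$ and $L^2(\Gamma)$ respectively. The limit satisfies (14) with $\delta=\gamma_i=0$, so $u=\eta_1$. By Lemma 4 and lower semicontinuity, it satisfies $N\le\Lambda$ and (18), and $\eta_j(0)=\hat\eta_j$ for $1\le j\le4$.

It remains to remove $\zeta$. Put $W=\eta_2+\mathbf g+F^{-T}\nabla\rho$. Then
$$\rho_0W_1=\operatorname{div}(\zeta K),\qquad \zeta_1=\operatorname{curl}_\eta\eta_2,\qquad\zeta|_{\partial\Omega}=0 .$$
Multiply the first equation by $W$ and integrate. The term $F^{-T}\nabla\rho$ contributes $\int\nabla\rho\cdot\nabla^\perp\zeta=0$. Therefore
$$\frac d{dt}\int_\Omega\big(\rho_0|W|^2+\zeta^2\big)=0 .$$
Both $W$ and $\zeta$ vanish initially, so they vanish for all $t$. Thus (4) holds.

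In Eulerian variables, $v=\eta_1\circ\eta^{-1}\in H^{2+\epsilon}$ and $\nabla\rho=-\eta_2\circ\eta^{-1}-\mathbf g\in H^2$. So $\rho\in H^3$. The relation $\sigma\kappa=p$ then gives first $\Gamma_t\in C^3$ and next $\Gamma_t\in H^{9/2}$. All these bounds are uniform on $[0,T]$.

## 7. Uniqueness

Let $\tilde U$ come from another solution in the stated class, and decrease $\epsilon$ if needed. The flow of an $L^\infty H^{s}$ field with $s>2$ is of class $H^s$ [13]. With (4) this gives $\tilde U_1\in L^\infty\mathcal X^\epsilon$ and $\tilde U_2\in L^\infty\mathcal X^0$. It suffices to show that if $U=\tilde U$ up to some time, then they agree slightly longer. In this section, constants may depend on both solutions.

Write $[f]=f-\tilde f$, $\bar f=\frac12(f+\tilde f)$ and $\xi=[\eta]$. Replace the normals by the averaged fields
$$m^\Gamma=\overline{n^\Gamma},\qquad m^\Sigma=\int_0^1\nabla\phi(\tilde\eta+s\xi)\,ds,$$
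and let $Z^j$ be dual to these as in (6).

On $\Gamma$, the vector $[\tau]$ is parallel to $m$, and $\xi_\alpha=\bar\ell[\tau]+[\ell]\bar\tau$. Hence
$$[\tau]=\frac{\xi_\alpha\cdot m}{\bar\ell|m|^2}\,m .$$
On $\Sigma$ we have $\xi\cdot m=[\phi(\eta)]=0$. Taylor's formula gives $[\mu n]=[\mu]m+H^*\xi$, with $H^*$ symmetric and Lipschitz in time.

Test $\rho_0\xi_2=\operatorname{div}[S]$ with
$$\Xi=\xi_1+\varphi,\qquad\varphi=\sum_j(m_1^j\cdot\xi)Z^j .$$
On $\Sigma$ we have $\Xi\cdot m=0$, so the term $[\mu]$ drops out. On $\Gamma$ we have $\Xi_\alpha\cdot m=\partial_t(\xi_\alpha\cdot m)+O(|\xi|)$. As in Step 3, each corner contributes $\beta\,\xi_1\cdot(\xi_1+\varphi)\ge-C\|\xi\|_V^2$. Finally, $\zeta=\tilde\zeta=0$ gives $|\partial_t\operatorname{curl}_\eta\xi|\le C|\nabla\xi|$.

Put $\mathbb B=\int_0^1S'(\tilde F+s\nabla\xi)\,ds+K\otimes K$. This tensor is symmetric and Lipschitz in time. For a constant $L$ define
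$$\mathcal D=\int_\Omega\big(\rho_0|\xi_1|^2+2\rho_0\xi_1\cdot\varphi+\mathbb B\nabla\xi:\nabla\xi+L|\xi|^2\big)+\sigma\int_\Gamma\frac{(\xi_\alpha\cdot m)^2}{\bar\ell|m|^2}+\int_\Sigma H^*\xi\cdot\xi .$$
The preceding identities give $\mathcal D'\le C(\|\xi_1\|_0^2+\|\xi\|_V^2)$. For large $L$, (8) with $n=m/|m|$ bounds the right side by $C\mathcal D$. Gronwall's inequality gives $\xi=0$.

## 8. The bound for $\mathcal E$ and $\mathcal F$

It remains to express (18) in the variables of [1]. We keep the terminology of Step 1, now with $\delta=0$.

### The energy

The Eulerian gradient of $\rho$ is $-(\eta_2+\mathbf g)$. Hence, on $\Gamma$,
$$\nabla_\tau\nabla_n\rho=-b_1-2b\ell_1/\ell-\kappa(\eta_2+\mathbf g)\cdot\tau,\qquad \Delta_{\Gamma_t}\rho=-\ell_2/\ell+b^2+\kappa(\eta_2+\mathbf g)\cdot n .$$
The first is a coefficient and the second is strong. Since $b=\nabla_\tau v\cdot n$, equations (12) and (16) give
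$$\nabla_\tau D_t\nabla_n\rho-2(\nabla_\tau v\cdot n)\Delta_{\Gamma_t}\rho=-d-\kappa\,\eta_3\cdot\tau+\text{a coefficient}.\tag{21}$$

Differentiate $\rho=\rho_0/J$, $\nabla\rho=-F^T(\eta_2+\mathbf g)$ and $\zeta=0$ in time. Up to strong functions,
$$\rho_3=-\rho_0J^{-2}\operatorname{div}_\eta\eta_3,\qquad F^{-T}\nabla\rho_2=-\eta_4,\qquad\operatorname{curl}_\eta\eta_3=0 .$$
So $E$ differs by a steady function from
$$\mathcal H=\int_{\Omega_t}\big(|D_t^3\rho|^2+\rho|\nabla D_t^2\rho|^2\big)+\sigma\int_{\Gamma_t}|\nabla_\tau D_t\nabla_n\rho|^2 .$$
By (18),
$$\mathcal H(t)+\beta\sum_i\int_0^t|\eta_4(X_i)|^2\le\mathcal H(0)+o(1).\tag{22}$$

The other terms of $\mathcal E$ are steady. Those involving $\rho$ are integrals of squares of strong functions. The term $\|\Gamma_t\|_{H^1}$ is steady because $\eta$ is Lipschitz in time in $C^1$. For $v$ and $\omega$, note that
$$\nabla\rho_1=-F^T\eta_3-F_1^T(\eta_2+\mathbf g),$$
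so $\|\rho_1\|_2=O(1)$. Hence $\omega\circ\eta=\rho\,\omega_0/\rho_0$ and $v\circ\eta$ are Lipschitz in time in $H^2$, while $F$ is Lipschitz in $H^{1+\epsilon}$. Changing variables in the integrals defining $\|\omega\|_{H^2}$ and $\|v\|_{H^{3/2}}$ shows that they are steady.

Since $\rho\ge c_0-o(1)$, we obtain
$$\mathcal E(t)\le\max(1,\|\rho_0\|_{L^\infty})\max(1,c_0^{-1})\,\mathcal E(0)+o(1).\tag{23}$$

### The dissipation

The functions $\eta_2$, $\vartheta_2$ and $\rho_1$ are continuous up to the corners. The corner values of their time derivatives are defined by differentiating these traces in $t$, as distributions. Together with (21), this gives $\mathcal F$ its meaning at this regularity.

The first term of $\mathcal F$ is $O(1)$. For the second, the contact law gives $\eta_3(X_i)=O(1)$ and $\sigma|d|\sin\theta_i\le\beta|\eta_4|+O(1)$ at $X_i$. By (21) and (22), its time integral is at most $2\beta\sigma^{-2}\mathcal H(0)+o(1)$.

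The third term is controlled by a trace estimate, so no sign condition is needed. Take a small parallelogram in $\Omega$ with vertex $X_i$, and give it affine coordinates $(x,y)\in(0,1)^2$ with $X_i$ at the origin. Let $f$ be $\rho_1$ times a cutoff that equals $1$ near $X_i$ and vanishes near the far sides. Then $\|f\|_2+\|f_1\|_1+\|f_2\|_0=O(1)$.

If $f$ is smooth in time, then $f_1(X_i)^2=\int\partial_x\partial_y(f_1^2)$. Integrating by parts in time,
$$\int_{t'}^{t''}f_1(X_i)^2\,dt=2\int_{t'}^{t''}\!\!\int\big(\partial_xf_1\,\partial_yf_1-f_2\,\partial_x\partial_yf\big)+2\Big[\int f_1\,\partial_x\partial_yf\Big]_{t'}^{t''}.$$
In general, mollifying in time gives the same formula with $\le$, for $0<t'<t''<T$. Since $f_1$ is strong and $\partial_x\partial_yf$ is weak, the right side is $o(1)$. The factor multiplying $|D_t^2\rho|^2$ in $\mathcal F$ is $O(1)$. Therefore
$$\int_0^T|\mathcal F|\le 2\beta\sigma^{-2}\max(1,\|\rho_0\|_{L^\infty})\,\mathcal E(0)+o(1).$$
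Adding (23) and decreasing $T$ proves (2).

If the sign condition of [1] holds initially, it persists for a short time, because $(\nabla\rho+\mathbf g)\cdot e_i=-\eta_2\cdot e_i$ is steady. In that case $\mathcal F\ge0$.

### The polynomial

At $t=0$, system (1) gives
$$\Delta\rho_0=\hat\rho_2/\rho_0-\operatorname{tr}\big((\nabla v_0)^2\big)-(\operatorname{div}v_0)^2,\qquad \partial_\nu\rho_0=v_0\cdot\nabla_{v_0}n-\mathbf g\cdot n\ \text{ on }\Sigma .$$
Since $H^{3/2}\subset W^{1,4}$, these are bounded by $C'(1+\mathcal E(0))$ in $L^2(\Omega)$ and $L^\infty(\Sigma)$ respectively. On $\Gamma$, the energy bounds the oscillation of $\partial_\nu\rho_0$, and the divergence theorem bounds its mean. The standard $L^\infty$ estimate for the Neumann problem on a Lipschitz domain gives
$$\|\rho_0\|_{L^\infty}\le C'\big(\|\Delta\rho_0\|_0+\|\partial_\nu\rho_0\|_{L^\infty(\partial\Omega)}+\|\rho_0\|_0\big)\le C'(1+\mathcal E(0)).$$
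Here $C'$ depends only on the quantities listed for $P$. This completes the proof of the theorem. ∎

## References

1. J. Huang, S. Li, C. Wang, *Local well-posedness for compressible capillary-gravity water waves with acute contact angles*, arXiv:2608.16007 (2026).
2. M. Ming, C. Wang, *Water waves problem with surface tension in a corner domain II: the local well-posedness*, Comm. Pure Appl. Math. 74 (2021); arXiv:1812.09911.
3. M. Ming, C. Wang, *Local well-posedness of the capillary-gravity water waves with acute contact angles*, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2112.14001.
4. D. Coutand, J. Hole, S. Shkoller, *Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit*, SIAM J. Math. Anal. 45 (2013).
5. M. Disconzi, I. Kukavica, *A priori estimates for the 3D compressible free-boundary Euler equations with surface tension in the case of a liquid*, arXiv:1708.00861.
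6. P. Godin, *The 2D compressible Euler equations in bounded impermeable domains with corners*, Mem. Amer. Math. Soc. 269 (2021).
7. C. Dafermos, W. Hrusa, *Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics*, Arch. Ration. Mech. Anal. 87 (1985).
8. A.-S. Bonnet-Ben Dhia, G. Legendre, É. Lunéville, *Analyse mathématique de l'équation de Galbrun en écoulement uniforme*, C. R. Acad. Sci. Paris Sér. IIb 329 (2001), 601–606.
9. Y. Brenier, *Derivation of the Euler equations from a caricature of Coulomb interaction*, Comm. Math. Phys. 212 (2000).
10. T. Gallouët, Q. Mérigot, A. Natale, *Convergence of a Lagrangian discretization for barotropic fluids and porous media flow*, arXiv:2105.12605.
11. M. Dauge, *Elliptic Boundary Value Problems on Corner Domains*, Lecture Notes in Math. 1341, Springer, 1988.
12. J. M. Melenk, C. Rojik, *A note on the shift theorem for the Laplacian in polygonal domains*, Appl. Math. 69 (2024), 653–693.
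13. M. Bruveris, F.-X. Vialard, *On completeness of groups of diffeomorphisms*, J. Eur. Math. Soc. 19 (2017).
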